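# A one-page analysis of hyperplane rounding for rainbow and strongly colorable hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattiprolu, Guruswami and Lee proved that a $k$-uniform hypergraph that is $(k-\ell)$-rainbow colorable or $(k+\ell)$-strongly colorable, with $\ell=k^{\epsilon}$ and $\epsilon<1/2$, can be 2-colored in polynomial time with only a $k^{-\Omega(k)}$ fraction of its edges monochromatic. We give a one-page proof. After independent noise is added to the Gaussians of an edge, the probability that they all have the same sign is bounded using the volume of a Euclidean simplex. The proof also improves the rainbow bound from $2.1^{-k}(\ell/\sqrt k)^{19k/40}$ to $2(3\ell/\sqrt k)^{k-1}$, which is tight for the algorithm up to a factor $2^{O(k)}$.

## 1. Introduction

Let $H$ be a $k$-uniform hypergraph, $k\ge2$. It is *$q$-rainbow colorable* if its vertices can be colored with $q$ colors so that every edge contains all $q$ colors. It is *$q$-strongly colorable* if they can be colored with $q$ colors so that no edge contains a color twice. Given one of these promises, we want a 2-coloring with few monochromatic edges.

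The algorithm of Bhattiprolu, Guruswami and Lee [BGL] uses semidefinite programming to find a unit vector $u_i$ for each vertex $i$. For every edge $f$ and all distinct $i,j\in f$, the rainbow program requires
$$
\langle u_i,u_j\rangle\ge-\frac1{k-\ell-1},\qquad \Big\|\sum_{i\in f}u_i\Big\|\le \ell, \tag{$R_\ell$}
$$
and the strong program requires
$$
\langle u_i,u_j\rangle=-\frac1{k+\ell-1}. \tag{$S_\ell$}
$$
The algorithm then applies hyperplane rounding [GW]: it draws a standard Gaussian vector $r$ and colors $i$ by the sign of $\langle r,u_i\rangle$. As in [BGL], we treat semidefinite programming and Gaussian sampling as exact.

### Previous results

The main algorithmic theorem of [BGL] is the following. Theorem numbers refer to the arXiv version.

**Theorem A** ([BGL, Theorem 1.1]). *There is a randomized polynomial-time 2-coloring algorithm with the following guarantee. For every $0<\epsilon<1/2$ there is $\eta>0$ such that, if $\ell=k^\epsilon$ and $H$ is $(k-\ell)$-rainbow colorable or $(k+\ell)$-strongly colorable, then the expected fraction of monochromatic edges is $O(k^{-\eta k})$.*

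Its precise forms are Theorems 2.16 and 2.10 of [BGL]. They bound the expected fraction by
$$
2.1^{-k}\big(\ell/\sqrt k\big)^{19k/40}\qquad\text{for }(R_\ell),\ \ 1\le\ell<\sqrt k/100, \tag{1}
$$
$$
O\Big(\ell^{\,k-1/2}\big(\tfrac e{2\pi}\big)^{k/2}k^{-(k-1)/2}\Big)\qquad\text{for }(S_\ell). \tag{2}
$$
The hardness and Min-Coloring results of [BGL] are separate theorems and are not treated here.

The proof in [BGL] has two stages. The first bounds the Gaussian measure of a simplicial cone in terms of the determinant of its Gram matrix. It uses a quadratic-form inequality, a Fourier linearization and a contour shift, following Daniels, Rogers [R], and Böröczky and Henk [BH].

That bound is not enough for $(R_\ell)$, where the Gram matrix may be singular. The second stage therefore selects a well-conditioned subset of the vectors. It estimates their determinant using the Perron–Frobenius theorem and Weyl's inequalities, and then tunes two parameters.

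I know of no later simplification of this proof and no improvement of (1). The regular cones that arise from $(S_\ell)$ are classical; see [KZ] for exact formulas and history.

### What is new

**Theorem 1.** *Let $u_1,\dots,u_k$ be the unit vectors of an edge, and let $P$ be the probability that hyperplane rounding makes the edge monochromatic.*

*(a) If the vectors satisfy $(R_\ell)$, where $0\le\ell\le k-2$, then*
$$
P\le 2\left(\frac{4\ell(\ell+1)}{k-1}\right)^{(k-1)/2}.
$$

*(b) If the vectors satisfy $(S_\ell)$, where $\ell\ge0$, then*
$$
P\le\left(\frac{e\,\ell}{2\pi(k-1)}\right)^{(k-1)/2}.
$$

The main contribution is the proof, given in full in Section 2. It dispenses with both stages above and uses no complex analysis, determinants, eigenvalues or subset selection. Singular configurations need no special treatment.

Theorem 1 implies Theorem A, (1) and (2), as Section 3 checks. The bound in (a) is new. It raises the exponent in Theorem A from $\eta=\frac{19}{40}(\frac12-\epsilon)$ to any $\eta<\frac12-\epsilon$.

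Part (b) is smaller than (2) by a factor of order $\ell^{k/2}$, but this gain is not due to our method. It arises because $(S_\ell)$ forces $\|\sum u_i\|\le\sqrt\ell$, whereas [BGL] use the bound $\ell$.

## 2. Proof of Theorem 1

Put $m=k-1$. For a random vector $Y\in\mathbb R^k$, let
$$
p(Y)=\Pr[\text{all }Y_i\ge0,\text{ or all }Y_i\le0].
$$
Let $G$ be a standard Gaussian vector in the hyperplane $\{y:\sum_i y_i=0\}$. Concretely, $G_i=g_i-\frac1k\sum_j g_j$ for independent standard normal variables $g_1,\dots,g_k$. Thus
$$
\operatorname{Var}G_i=1-\tfrac1k,\qquad \operatorname{Cov}(G_i,G_j)=-\tfrac1k\quad(i\ne j).
$$
We write $N(0,s)$ for the centered normal law of variance $s\ge0$.

**Lemma 2.** *If $W\in\mathbb R^k$ is independent of $G$ and $S=\sum_iW_i$ has law $N(0,s)$, then*
$$
p(G+W)\le\Big(\frac{es}{2\pi m}\Big)^{m/2}.
$$

*Proof.* Condition on $W$. Then $G+W$ lies in the hyperplane $\sum_i y_i=S$, where its density is at most $(2\pi)^{-m/2}$. The points of this hyperplane whose coordinates are all $\ge0$ or all $\le0$ form the standard simplex scaled by $S$. Its $m$-dimensional volume is $\sqrt k\,|S|^m/m!$. Hence
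$$
p(G+W)\le\frac{\sqrt k}{(2\pi)^{m/2}}\cdot\frac{\mathbb E|S|^m}{m!}.
$$
The formula for Gaussian absolute moments and Stirling's bound $\Gamma(x+1)\ge\sqrt{2\pi x}\,(x/e)^x$ give
$$
\frac{\mathbb E|S|^m}{m!}=\frac{(s/2)^{m/2}}{\Gamma(m/2+1)}\le\frac1{\sqrt{\pi m}}\Big(\frac{es}m\Big)^{m/2}.
$$
Since $k\le\pi m$, the lemma follows. ∎

**Proof of (a).** Let $c=(k-\ell-1)/k$ and $X_i=\sqrt c\,\langle r,u_i\rangle$. Scaling does not change signs, so $P\le p(X)$. By $(R_\ell)$,
$$
a_{ij}:=\operatorname{Cov}(X_i,X_j)+\tfrac1k\ \ge\ 0\qquad(i\neq j).
$$
For each unordered pair $\{i,j\}$ take a variable $h_{ij}=h_{ji}\sim N(0,a_{ij})$, independently of the other pairs and of $G$. Set
$$
W_i=\sum_{j\ne i}h_{ij},\qquad Y=G+W.
$$
For $i\ne j$, the sums $W_i$ and $W_j$ share only the term $h_{ij}$. Therefore
$$
\operatorname{Cov}(Y_i,Y_j)=-\tfrac1k+a_{ij}=\operatorname{Cov}(X_i,X_j),\qquad
\operatorname{Var}Y_i\ge1-\tfrac1k\ge c=\operatorname{Var}X_i .
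$$
A centered Gaussian law is determined by its covariances. So $Y$ has the law of $X+Z$, where the coordinates $Z_i\sim N(0,\operatorname{Var}Y_i-c)$ are independent of each other and of $X$.

If the coordinates of $X$ share a sign, then with conditional probability at least $2^{-k}$ every $Z_i$ has that sign or is zero. Thus
$$
p(X)\le2^k\,p(Y).
$$
Finally, $\sum_iW_i=2\sum_{i<j}h_{ij}$ has variance
$$
s=2\sum_{i\ne j}a_{ij}
=2\Big(c\,\Big\|\sum_iu_i\Big\|^2-ck+(k-1)\Big)
\le2(\ell^2+\ell),
$$
because $c\le1$ and $k-1-ck=\ell$. Lemma 2 and $e<\pi$ now give
$$
P\le2^k\Big(\frac{\ell(\ell+1)}m\Big)^{m/2}=2\Big(\frac{4\ell(\ell+1)}m\Big)^{m/2}.\qquad∎
$$

**Proof of (b).** Let $X_i=\sqrt{1-\frac1{k+\ell}}\,\langle r,u_i\rangle$. Then $\operatorname{Cov}(X_i,X_j)=\delta_{ij}-\frac1{k+\ell}$ for all $i,j$. So $X$ has the law of $G+(h,\dots,h)$, where $h\sim N(0,\frac1k-\frac1{k+\ell})$ is independent of $G$. Apply Lemma 2 with
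$$
s=\operatorname{Var}(kh)=\frac{k\ell}{k+\ell}\le\ell.\qquad∎
$$

**Credit.** Splitting the Gram matrix into a part with constant off-diagonal entries and a nonnegative remainder, our $a_{ij}$, is an idea of [BGL, §2.5.1]. Using one variable per pair is the standard factorization of a nonnegative diagonally dominant matrix, as in [K]. For $W=(h,\dots,h)$, the first estimate in the proof of Lemma 2 agrees with the known asymptotics as $s\to0$ [KZ, §1.4]. The new step is to add the noise $Z$. This turns the remainder into an independent summand on which one can condition.

## 3. Recovering the statements of [BGL]

### Feasibility

This is the usual simplex embedding [KMS, BGL]. Given a coloring with $q\ge2$ colors, map the colors to $q$ unit vectors with sum zero and pairwise inner products $-1/(q-1)$.

For a rainbow coloring with $q=k-\ell$, every inner product is $1$ or $-1/(k-\ell-1)$. In any edge, choose one vertex of each color. Their vectors sum to zero, and $\ell$ unit vectors remain. So $(R_\ell)$ holds.

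For a strong coloring with $q=k+\ell$, condition $(S_\ell)$ is immediate. If $1\le\ell\le k-2$, then $(S_\ell)$ also implies $(R_\ell)$. Indeed, the inner products are large enough, and
$$
\Big\|\sum_{i\in f}u_i\Big\|^2=\frac{k\ell}{k+\ell-1}\le\ell\le\ell^2.
$$

### Theorem A

Find the least $t\in\{1,\dots,k-2\}$ for which $(R_t)$ is feasible, and round a solution. This algorithm need not know $\ell$ or which promise holds.

Let $k\ge9$ and $1\le\ell\le\sqrt k$. Under either promise $t\le\ell$, and
$$
\frac{4t(t+1)}{k-1}\le\frac{8\ell^2}{k-1}\le\frac{9\ell^2}k.
$$
By Theorem 1(a) and linearity of expectation, the expected fraction of monochromatic edges is at most
$$
2\big(3\ell/\sqrt k\big)^{k-1}. \tag{3}
$$
The same calculation with $t=\ell$ gives (3) for every solution of $(R_\ell)$. For $\ell=k^\epsilon$, the bound (3) is $O(k^{-\eta k})$ for every $\eta<\frac12-\epsilon$. The cases $k<9$ are absorbed in the implied constant. ∎

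### The bound (1)

Put $x=\ell/\sqrt k$, so that $k^{-1/2}\le x<1/100$. Then $3x\le0.3\sqrt x\le0.3\,x^{19/40}$. Hence (3) satisfies
$$
2(3x)^{k-1}\le\sqrt k\,(3x)^k\le\big(\sqrt k\cdot0.63^k\big)\cdot2.1^{-k}x^{19k/40}.
$$
Since $\sqrt k\cdot0.63^k<1$, this proves (1). ∎

### The bound (2)

Since $(k/(k-1))^{k-1}\le e$, the bound in Theorem 1(b) is at most
$$
\sqrt{2\pi}\;\ell^{(k-1)/2}\big(\tfrac e{2\pi}\big)^{k/2}k^{-(k-1)/2}.
$$
This implies (2) for every integer $\ell\ge0$. ∎

## 4. Two complements

Neither result in this section is used above.

### Tightness

For $0<\lambda\le1$, let $A$ be the $k\times k$ matrix with unit diagonal and off-diagonal entries $-(1-\lambda)/m$. Its eigenvalues are $\lambda$, once, and $1+(1-\lambda)/m$, with multiplicity $m$. So $A$ is the Gram matrix of $k$ unit vectors, and $\det A\le e\lambda$.

On the cube $[0,\sqrt\lambda]^k$ we have $x^TA^{-1}x\le\|x\|^2/\lambda\le k$. Integrating the $N(0,A)$ density over this cube and its negative gives
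$$
P\ \ge\ \frac{2\,\lambda^{k/2}}{(2\pi e)^{k/2}\sqrt{e\lambda}}\ \ge\ \frac14\Big(\frac\lambda{2\pi e}\Big)^{(k-1)/2}.
$$

- For $1\le\ell\le\min(\sqrt k,\,k-2)$, the choice $\lambda=\ell^2/k$ satisfies $(R_\ell)$, since $\|\sum u_i\|^2=k\lambda$ and all inner products are at least $-1/m$.
- For $1\le\ell\le k$, the choice $\lambda=\ell/(k+\ell-1)$ satisfies $(S_\ell)$.

In these ranges, both parts of Theorem 1 are therefore optimal up to a factor $2^{O(k)}$, as guarantees for rounding an arbitrary feasible solution.

### The cone inequality

The first stage of the original proof is of independent interest, and it too has a short real-variable proof.

**Proposition 3** ([BGL, Theorem 2.9]). *Let $u_1,\dots,u_k$ be linearly independent unit vectors with Gram matrix $A$, and let $\sigma=\|\sum_iu_i\|$. Then*
$$
\Pr[\langle r,u_i\rangle\ge0\text{ for all }i]\le\Big(\frac e{2\pi k}\Big)^{k/2}\frac{\sigma^k}{\sqrt{\det A}}.
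$$

*Proof.* Let $\mathbf 1$ be the all-ones vector and let $t>0$. Expanding $(x-tA\mathbf1)^TA^{-1}(x-tA\mathbf1)\ge0$ gives $x^TA^{-1}x\ge2t\sum_ix_i-t^2\sigma^2$. Hence
$$
\int_{[0,\infty)^k}e^{-x^TA^{-1}x/2}\,dx\le e^{t^2\sigma^2/2}\,t^{-k}.
$$
Take $t=\sqrt k/\sigma$ and divide by the normalizing constant $(2\pi)^{k/2}\sqrt{\det A}$. ∎

## References

[BGL] V. V. S. P. Bhattiprolu, V. Guruswami and E. Lee. Approximate hypergraph coloring under low-discrepancy and related promises. *APPROX/RANDOM 2015*, LIPIcs 40, 152–174. arXiv:1506.06444.

[BH] K. Böröczky Jr. and M. Henk. Random projections of regular polytopes. *Arch. Math.* 73 (1999), 465–473.

[GW] M. X. Goemans and D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42 (1995), 1115–1145.

[K] M. Kaykobad. On nonnegative factorization of matrices. *Linear Algebra Appl.* 96 (1987), 27–33.

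[KMS] D. Karger, R. Motwani and M. Sudan. Approximate graph coloring by semidefinite programming. *J. ACM* 45 (1998), 246–265.

[KZ] Z. Kabluchko and D. Zaporozhets. Absorption probabilities for Gaussian polytopes and regular spherical simplices. *Adv. Appl. Probab.* 52 (2020), 588–616. arXiv:1704.04968.

[R] C. A. Rogers. *Packing and Covering.* Cambridge University Press, 1964.
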